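\documentclass[twocolumn,pre,aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\aS}{\langle S\rangle}

\begin{document}

\title{The long-time state of edge overload breakdown in evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Holme's model of a growing network whose edges break when their
betweenness exceeds a capacity $C$. Simulations suggested that, if the number
$m$ of edges per new vertex is small, the largest cluster never recovers from
the breakdown. It was left open whether any $m$ keeps it at its maximal size
$C+1$ for all large times. We prove that every $m\geq1$ does, with probability
one. The network becomes a forest, up to logarithmically many edges, with a
positive density of stars of size $C+1$. For large $C$ this density is
$\exp[-C\ln C+O(C\ln\ln C)]$ for random attachment but at least
$\exp[-O(C\ln\ln C)]$ for preferential attachment, which reverses the ranking
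seen at short times. For random attachment we also show that typical clusters
have size $\sqrt C$ up to logarithmic factors, and that, for $m\geq2$, a
capacity proportional to the number of vertices $N$ gives a mean cluster size
$N^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

A communication network that gains users must carry more traffic on its old
links. When a link fails, its traffic moves to others, which may fail in turn.
Such cascades have mostly been studied on networks of fixed
size~\cite{ML,KORN}. Holme and Kim~\cite{HK} let the growth itself overload
the vertices, and Holme~\cite{H} did the same for edges. In Holme's model each
new vertex brings $m$ edges, and an edge breaks when its betweenness
centrality~\cite{BC} exceeds a capacity $C$.

The simulations of Ref.~\cite{H} show avalanches that fragment the network.
For small $m$ the size $S$ of the largest cluster appeared to settle below its
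maximum $C+1$, at a higher level for random than for preferential attachment.
In the latter case one cluster was expected to remain much larger than all
others. For large $m$, $S$ stayed on a plateau at $C+1$. Holme asked whether
there is an $m$ above which $\aS=C+1$ at all sufficiently large times.

We know of no earlier derivation of the long-time state of this model. Edge
loads have been calculated for growing trees without breakdown~\cite{FVK}. The
largest stable network size has been estimated for fluctuating
loads~\cite{MY}. Limit theorems exist for growing trees whose edges break
independently of each other~\cite{BGY}. In Holme's model, however, clusters
also merge, and the fate of an edge depends on its whole cluster. In the
present paper we answer Holme's question for all $m$ and $C$, find how rare
the maximal clusters are, and derive the size of the typical ones. The
avalanches are treated without approximation.

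\section{Definitions}

\subsection{Growth}

We start from $m_0\geq m$ isolated vertices. In one \emph{step} a new vertex
$v$ is added, followed by $m$ edges from $v$, one at a time. Each edge
\emph{hits} an old vertex $u$, not currently adjacent to $v$, with probability
proportional to the weight
\begin{equation}
 w_u=1+\theta k_u ,
\end{equation}
where $k_u$ is the current degree. Here $\theta=1$ is preferential
attachment~\cite{BA} and $\theta=0$ is random attachment. The number of
vertices is $N$, and the time $t$ counts added edges.

\subsection{Load and capacity}

Each unordered pair of connected vertices sends one unit of traffic, divided
equally among its shortest paths. The load of an edge is the traffic it
carries. (With this normalization the plateau lies at $C+1$, as reported in
Ref.~\cite{H}.) An edge is overloaded if its load exceeds the integer
$C\geq1$. Every edge addition is followed by an avalanche: while overloaded
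edges exist, a uniformly chosen one is removed and the loads are recalculated.
A graph without overloaded edges is \emph{stable}.

A bridge between parts of sizes $s_1$ and $s_2$ has load
$s_1s_2\geq s_1+s_2-1$. An edge that joins two clusters remains a bridge
throughout the ensuing avalanche, so it survives only in a cluster of size at
most $C+1$. Hence
\begin{equation}
 S\leq C+1 \label{eq:max}
\end{equation}
after every avalanche. In a tree of size $s\leq C+1$ no edge to a leaf is
overloaded, while for $s\geq C+2$ all edges are. The only stable tree of size
$C+1$ is the star with $C$ leaves, which we call the \emph{full star}.

Deleting a vertex $u$ of degree $k$ from a tree of size $s$ leaves $k$
\emph{branches}, each joined to $u$ by its \emph{stem}. The stem of a branch
of size $b$ has load
\begin{equation}
 b(s-b)\geq bk . \label{eq:stem}
\end{equation}
Every tree has a centroid, a vertex whose branches all have
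$b\leq s/2$~\cite{JORDAN}. At the centroid of a stable tree, therefore,
\begin{equation}
 b\leq 2C/s ,\qquad k\geq s(s-1)/(2C) . \label{eq:centroid}
\end{equation}

\subsection{Quantities for describing the fragmented state}

Besides $S$ we use the number of edges $L$, the number of clusters $n$, and
the number of independent cycles $K=L-N+n$. We write $\rho_-$ and $\rho_+$ for
the lower and upper limits, as $N\to\infty$, of the number of full stars
divided by $N$.

\section{Analytical results}

We prove that the following statements hold with probability one.

(i) For all $m,C\geq1$ and both attachment rules, $K=O(\ln N)$ and
$\rho_->0$. There is a finite time $t_0$, depending on the run, such that
\begin{equation}
 S(t)=C+1\quad\mbox{for all }t\geq t_0 . \label{eq:main}
\end{equation}
In particular $\aS\to C+1$.

(ii) For $m\geq2$ every edge is eventually removed.

(iii) For fixed $m$ and large $C$, random attachment gives
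\begin{equation}
 \ln(1/\rho_\pm)=C\ln C+O(C\ln\ln C), \label{eq:RA}
\end{equation}
and preferential attachment gives
\begin{equation}
 \tfrac12C\ln2-O(1)\leq\ln(1/\rho_\pm)\leq O(C\ln\ln C). \label{eq:PA}
\end{equation}
For $m=1$ the last bound improves to $O(C)$.

(iv) For random attachment, fixed $m$ and large $C$, all but a fraction
$O(C^{-2})$ of the vertices eventually lie in trees whose size is within a
factor $O(\sqrt{\ln C})$ of $\sqrt C$.

Throughout this section $N\to\infty$ is taken first. Constants in the
large-$C$ estimates depend only on $m$.

\subsection{The large-$N$ limit}\label{sec:limit}

We use the standard differential equation method for random
processes~\cite{ODE}. We also use the conditional Borel-Cantelli
lemma~\cite{WILL}: the number of events that occur in a sequence is almost
surely finite if the sum of their conditional probabilities is finite, and is
asymptotic to that sum otherwise.

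$K$ increases only when a new edge is a \emph{chord}, that is, has both ends
in one cluster. A cluster has weight at most $(C+1)^2$, so an edge is a chord
with conditional probability $O(1/N)$. Thus $K=O(\ln N)$, and all but
$O(\ln N)$ vertices lie in trees.

There are finitely many stable trees $T$ up to isomorphism. Let $x_T$ be the
number of clusters of type $T$ divided by $N$, and let
$W=\sum_Tx_T\sum_{u\in T}w_u$. In an \emph{ideal step} each edge of $v$
independently hits the vertex $u$ of a fresh copy of $T$ with probability
$x_Tw_u/W$, and is followed by its avalanche. Let $F_T(x)$ be the mean change
in the number of clusters of type $T$ in an ideal step. It is continuous where
$W>0$.

A real step hits a cluster with a cycle, or hits one of the initial clusters
of the step twice, with probability $O((K+1)/N)$. Its other outcomes have the
ideal probabilities up to an error of the same order. The changes in one step
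are bounded, and a martingale with bounded increments is almost surely $o(N)$.
Hence, almost surely,
\begin{equation}
 Nx_T(N)=\sum_{N'<N}F_T(x(N'))+o(N). \label{eq:sum}
\end{equation}
Also $x$ changes by $O(1/N)$ per step. By the Arzel\`a-Ascoli theorem, every
sequence $N_j\to\infty$ has a subsequence along which
$x(\lfloor N_je^\tau\rfloor)$ converges, uniformly on bounded intervals of
$\tau$. By Eq.~(\ref{eq:sum}) the limit satisfies
\begin{equation}
 \dot x=F(x)-x ,\qquad-\infty<\tau<\infty , \label{eq:ode}
\end{equation}
with $x\geq0$ and $\sum_T|T|x_T=1$, and therefore $1\leq W\leq3$. A bound that
holds on all such solutions thus holds for all limit points of $x(N)$. We work
with an arbitrary such solution, and write $\rho(\tau)$ for its density of
full stars.

Three consequences will be used repeatedly. First, any linear function $Y$ of
$x$ is bounded and defined for all $\tau$. So if $\dot Y\leq\alpha-\beta Y$ at
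all times, with $\beta>0$, then $Y\leq\alpha/\beta$. The same holds with both
inequalities reversed.

Second, a tree of size $s$ has weight less than $3s$. The density $Y$ of any
class of trees therefore obeys
\begin{equation}
 \dot Y\geq P-\Gamma Y ,\qquad\Gamma=3m(C+1)+1 , \label{eq:class}
\end{equation}
where $P$ is the probability that an ideal step ends with a tree of the class
among its products.

Third, suppose that $\dot Y_0\geq-\Gamma Y_0$ and
$\dot Y_{j+1}\geq r(\tau)Y_j-\Gamma Y_{j+1}$ for $0\leq j<h$, with all
functions nonnegative. Successive integration gives
\begin{equation}
 Y_h(\tau')\geq Y_0(\tau)\,\frac{e^{-\Gamma(\tau'-\tau)}}{h!}
 \Big(\int_\tau^{\tau'}r\Big)^h . \label{eq:chain}
\end{equation}

\subsection{Recovery of the largest cluster}\label{sec:recovery}

We build a full star one leaf at a time. A \emph{$j$-broom} is a stable tree
with a vertex, the hub, that has $j$ marked leaf neighbors and at most one
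further branch, the handle. We fix one such marking for each $j$ and each
type. Every stable tree is a $0$-broom, and a $C$-broom is a full star. Let
$Y_j$ be the density of $j$-brooms.

Suppose the first edge of $v$ hits the hub of a $j$-broom with $j<C$, and mark
$v$. If the size is now at most $C+1$, the avalanche cannot remove a marked
leaf. If it is $C+2$, the handle is nonempty, and its stem is removed first
with probability $1/(C+1)$. In both cases a $(j+1)$-broom results.

For $m=1$ this completes the step. The second case requires the broom to be a
full star, so it occurs only for $j=0$ or $j=C-1$. Equation~(\ref{eq:class})
gives $\inf Y_{j+1}\geq(1+\theta j)\inf Y_j/(3\Gamma)$, with an extra factor
$1/\Gamma$ for these two values of $j$. Since $Y_0\geq1/\Gamma$,
\begin{equation}
 \rho\geq\Gamma^{-3}(C!)^\theta(3\Gamma)^{-C}\qquad(m=1). \label{eq:m1}
\end{equation}

For $m\geq2$ the remaining edges of $v$ must be rejected, which requires other
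clusters of sufficient size. Let $p$ be the probability that a step removes an
edge. The number of clusters changes by $1-m\leq-1$ in a step without removal,
and by at most $\Gamma-1$ in any step. Thus $\dot Y_0\leq-1+\Gamma p$. Since
$0\leq Y_0\leq1$, we have $\int p\geq1/\Gamma$ over every interval
$[\tau_0,\tau_0+2]$.

The last removal of a step leaves two parts with $s_1s_2>C$, so the step
produces a tree larger than $\sqrt C$. The density $G$ of such trees obeys
$\dot G\geq p-\Gamma G$. Integration shows that its maximum on the interval is
at least $1/[\Gamma(2\Gamma+1)]$. Hence there are a time
$\tau_1\in[\tau_0,\tau_0+2]$ and an integer $M>\sqrt C$ such that trees of
size $M$ have density at least $1/(3\Gamma^3)$ at $\tau_1$. During
$[\tau_1,\tau_1+1/\Gamma]$ this density falls by at most a factor $e$. As
$M\geq2$ and $\Gamma\geq13$, an edge then hits such a tree with probability at
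least $\Gamma^{-4}$.

Call a broom of size $s$ \emph{protected} if $sM>C$ and its handle has fewer
than $M$ vertices. A tree of size $M$ is a protected $0$-broom. The addition
of a leaf described above preserves protection, because any removal from the
hub's tree detaches fewer than $M$ vertices and so leaves more than $C/M$.

If a later edge of $v$ joins a protected broom to a tree of size $M$, that
edge is overloaded. It is removed first with probability at least $1/(2C+1)$,
and this restores both trees. The densities of protected brooms therefore
satisfy the hypotheses of Eq.~(\ref{eq:chain}) on $[\tau_1,\tau_1+1/\Gamma]$,
with
\begin{equation}
 r=\frac1{3(C+1)}\Big(\frac{\Gamma^{-4}}{2C+1}\Big)^{m-1}\geq\Gamma^{-5m}.
\end{equation}
Using $h!\leq\Gamma^h$ and $\dot Y_h\geq-\Gamma Y_h$, we obtain, for
$h\leq C$,
\begin{equation}
 Y_h(\tau_0+3)\geq e^{-3\Gamma}\,\Gamma^{-4-6mh}. \label{eq:early}
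\end{equation}
If $j\geq C/2$, every $j$-broom has $sM>C$, whatever its handle. The same
argument then gives, for $j+h\leq C$,
\begin{equation}
 Y_{j+h}(\tau_0+3)\geq e^{-3\Gamma}\,\Gamma^{-6mh}\,Y_j(\tau_0).
 \label{eq:late}
\end{equation}

Since $\tau_0$ is arbitrary, Eq.~(\ref{eq:early}) with $h=C$, or
Eq.~(\ref{eq:m1}), shows that $\rho_->0$. A step touches at most $m$ of the
full stars, so at all large $t$ at least one is present. With
Eq.~(\ref{eq:max}) this proves (i).

To prove (ii), let $uu'$ be an edge present at the start of a late step. By
(i), with probability bounded away from zero, the first edge of $v$ hits the
hub of a full star not containing $u$ and an old leaf is removed. Then $v$
belongs to a cluster of size $C+1$. The second edge hits $u$ with probability
at least $1/[(2m+1)N]$. All traffic between that cluster and $u'$ now passes
through $uu'$, which is thus overloaded. It is removed first with probability
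at least $(2C+2)^{-2}$. These probabilities have a divergent sum over $N$, so
$uu'$ cannot survive forever.

\subsection{Upper bounds on the density of full stars}

We use an exponential potential that does not increase, on average, during an
avalanche. Choose integers $B\geq2$ and $D$ with $\max(m,B,C/B)\leq D<C$, and
a number $z>1$. Choose also a nonincreasing function $0<g(b)\leq1$ that is
constant for $b\geq B$. To a vertex $u$ with branch sizes $b_1,\dots,b_k$
assign
\begin{equation}
 \phi(u)=z^{k-D}\prod_{i=1}^kg(b_i)\quad\mbox{if }k>D ,
\end{equation}
and $\phi(u)=0$ otherwise.

Consider a vertex with $k>D$ during an avalanche. If a branch contains an
overloaded edge, its stem is overloaded too. For $b\geq B$ this follows from
Eq.~(\ref{eq:stem}). For $b<B$ the branch is less than half of the tree, so
the stem carries more load than any edge inside it.

Removing the stem multiplies $\phi(u)$ by at most $1/[zg(B)]$. At most $B-1$
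edges inside the branch can change $g(b)$ when removed. Indeed, for $b\geq B$
such an edge must belong to any fixed $B$-vertex subtree of the branch that
contains the neighbor of $u$. Each of these removals multiplies $\phi(u)$ by
at most $g(1)/g(B)$. The removed edge is uniform among the overloaded ones, so
$\phi(u)$ does not increase on average if
\begin{equation}
 \frac1{zg(B)}-1+(B-1)\Big(\frac{g(1)}{g(B)}-1\Big)\leq0 . \label{eq:cond}
\end{equation}

Next consider the addition of an edge. We have $\phi(v)=0$, since $m\leq D$.
The other vertices of $v$'s cluster only see a branch grow, which cannot
increase $\phi$. In the tree that is hit, the vertices with $k\leq D$ gain at
most $z$ in total, since only the target changes its degree. We verify below,
for each attachment rule, that those with $k>D$ gain nothing on average. The
density $\Phi=\sum_Tx_T\sum_{u\in T}\phi(u)$ then obeys
$\dot\Phi\leq mz-\Phi$, and so
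\begin{equation}
 \rho\,z^{C-D}g(1)^C\leq\Phi\leq mz . \label{eq:upper}
\end{equation}

For random attachment and large $C$, take $B=\lceil\ln C\rceil$,
$D=\lceil C/B\rceil$, $\eta=1/(4B^2)$, $z=D\eta/2$ and
$g(b)=e^{-\eta\min(b,B)}$. Then $1/[zg(B)]\leq1/2$ and
$g(1)/g(B)-1\leq1/(2B)$, so Eq.~(\ref{eq:cond}) holds. In a stable tree, a
vertex $u$ with $k>D$ has all its branches smaller than $B$. A hit on $u$
multiplies $\phi(u)$ by at most $z$. A hit on any of the at least $k$ other
vertices multiplies it by at most $e^{-\eta}$. These hits are equally likely,
and
\begin{equation}
 z-1-k(1-e^{-\eta})\leq z-1-D\eta/2<0 .
\end{equation}
Equation~(\ref{eq:upper}) thus applies and gives
\begin{equation}
 \ln(1/\rho)\geq C\ln C-3C\ln\ln C-O(C). \label{eq:upRA}
\end{equation}

For preferential attachment take $B=2$, $D=\lceil C/2\rceil$, $z=2D/(D+1)$,
$g(1)=1$ and $g(2)=(z+1)/(2z)$. Then Eq.~(\ref{eq:cond}) holds with equality.
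In a stable tree, a vertex $u$ with $k>D$ is the hub of a star. It has weight
$k+1$, and its leaves have total weight $2k$. If $k=C$, then $\phi(u)$ already
has the largest value possible in a stable tree, so assume $k<C$.

If $v$ is not isolated, a hit on $u$ multiplies $\phi(u)$ by $zg(2)$ and a hit
on a leaf multiplies it by $g(2)$. The mean change is proportional to
\begin{equation}
 \frac{z-1}2\Big(k+1-\frac{2k}z\Big)\leq0 . \label{eq:drift}
\end{equation}
If $v$ is isolated, a hit on $u$ gives a factor $z$. A hit on a leaf overloads
its stem and no other edge, so the stem is removed and the factor is at most
$1/z$. The corresponding weighted sum is at most twice the left side of
Eq.~(\ref{eq:drift}). Hence
\begin{equation}
 \rho\leq m\Big(\frac{D+1}{2D}\Big)^{C-D-1}=O(2^{-C/2}). \label{eq:upPA}
\end{equation}

\subsection{Lower bounds on the density of full stars}

For $m=1$, Eq.~(\ref{eq:m1}) supplies the remaining bounds in (iii). Let
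$m\geq2$ and let $C$ be large. The construction of Sec.~\ref{sec:recovery}
loses a power of $C$ for each rejected edge. We avoid this loss by using
clusters of intermediate size. Put $B=\lceil\ln C\rceil$ and
$R=\lceil2C/B\rceil$. Call a tree \emph{small} if $s<B$, \emph{medium} if
$B\leq s\leq R$, and \emph{large} if $s>R$. Let $q$ and $q_l$ be the
probabilities that an edge hits a medium and a large tree. We first show that,
with $\Lambda=4\ln B$ and a constant $c_m>0$,
\begin{equation}
 Q\equiv\int_{\tau_0}^{\tau_0+\Lambda+3}q\;\geq\;c_mB^{-3} \label{eq:medium}
\end{equation}
for every $\tau_0$. Write $I=[\tau_0+\Lambda,\tau_0+\Lambda+2]$.

The centroids of large trees must grow inside medium trees. To see this, put
$D'=\lfloor C/B^2\rfloor$. By Eq.~(\ref{eq:centroid}), the centroid of a large
tree has degree at least $2C/B^2\geq B+D'$, and all its other vertices have
degree less than $B$. So a vertex with $B\leq k<B+D'$ lies in a medium tree.
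Let $H$ be the density of $\sum_u\min\{\max(k_u-B,0),D'\}$. This sum increases
only when such a vertex is hit, and then by one. Thus $\dot H\leq mq-H$. Also
$H\leq2$, and every large tree contributes $D'$ to the sum. On $I$, therefore,
\begin{equation}
 q_l\leq3(C+1)H/D'=O(B^2)\,(e^{-\Lambda}+Q). \label{eq:ql}
\end{equation}

A step that hits only small trees removes nothing, because $(mB)^2\leq C$. Let
$q_*$ be the probability that a step hits only small trees and produces a tree
that is not small. Let $J$ be the density of trees with $B\leq s\leq mB$. Then
$J\leq q$, and $\dot J\geq q_*-\gamma J$ with $\gamma=3m^2B+1$. The latter
implies $J(\tau)\leq2\gamma\int_\tau^{\tau+1}J$. Integrating over $I$, and
using this bound at the right end of $I$, we get
\begin{equation}
 \int_Iq_*\leq2\gamma Q . \label{eq:qstar}
\end{equation}

Now count each small tree as $1$ and every other tree as its size. Let
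$\Psi\in[0,1]$ be the density of this count. A step that hits only small trees
and produces a small tree changes the count by $1-m\leq-1$. No step raises it
by more than $mB+1$. This is because the final count is at most the number of
vertices involved, while a tree of size $s$ initially counts at least $s-B$.
Therefore
\begin{equation}
 \dot\Psi\leq-1+(mB+2)(mq+mq_l+q_*).
\end{equation}
Integration over $I$, with Eqs.~(\ref{eq:ql}) and (\ref{eq:qstar}), yields
$1\leq O(B^3)(B^{-4}+Q)$. This proves Eq.~(\ref{eq:medium}).

Put $j_1=\lceil C/B\rceil$ and $j_2=C-R-B$, and let $j_1\leq j<j_2$. By
Eq.~(\ref{eq:stem}), the handle of a $j$-broom has fewer than $B$ vertices.
Suppose that $v$ has become a leaf of the hub $u$, and that its next edge hits
a vertex $y$ of a medium tree. The joint tree has at most $j+B+1+R\leq C$
vertices, so the old marked leaves are safe.

Fix a $B$-vertex subtree of the medium tree containing $y$, and consider its
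$B-1$ edges together with $uv$ and $vy$. Until one of these $B+1$ edges is
removed, $vy$ has load at least $(j+2)B>C$. The avalanche therefore continues,
and at each removal $vy$ is at least as likely to be chosen as any of the
others. So $vy$ is the first of them to go with probability at least
$1/(B+1)$. What remains at $u$ is a subtree of a stable tree and contains all
marked leaves, so it is a $(j+1)$-broom.

Equation~(\ref{eq:chain}) thus applies from $j_1$ to $j_2$, with
\begin{equation}
 r=\frac{1+\theta j_1}3\Big(\frac q{B+1}\Big)^{m-1}.
\end{equation}
By Eq.~(\ref{eq:medium}) and Jensen's inequality,
$\int r\geq C^\theta B^{-O(1)}$ over any interval of length $\Lambda+3$. With
$h=j_2-j_1\leq C$ and $h!\leq C^h$, we find
\begin{equation}
 Y_{j_2}(\tau+\Lambda+3)\geq C^{-(1-\theta)C}e^{-O(C\ln B)}\,Y_{j_1}(\tau).
\end{equation}
We obtain the first $j_1$ leaves from Eq.~(\ref{eq:early}) and the last
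$C-j_2$ from Eq.~(\ref{eq:late}). Both numbers are $O(C/\ln C)$, so these two
stages cost a factor $e^{-O(C)}$. At all times, then,
\begin{equation}
 \ln(1/\rho)\leq(1-\theta)\,C\ln C+O(C\ln\ln C).
\end{equation}
Together with Eqs.~(\ref{eq:upRA}) and (\ref{eq:upPA}) this proves (iii).

\subsection{The size of typical clusters}\label{sec:typical}

Let the attachment be random, and let $d_k$ be the density of vertices of
degree at least $k$. For $k>m$ we have $\dot d_k\leq m(d_{k-1}-d_k)-d_k$, so
$d_k\leq[m/(m+1)]^{k-m}$ by induction. By Eq.~(\ref{eq:centroid}), a tree
larger than $s_+=\sqrt{AC\ln C}$ has a vertex of degree at least
$(A/4)\ln C$. For a sufficiently large constant $A$, such trees have density
$O(C^{-5})$. They hold a fraction $O(C^{-4})$ of the vertices.

Put $s_-=C/(1+ms_+)$. In a step that hits no tree larger than $s_+$, every
removal leaves two parts larger than $s_-$. Such a step cannot increase the
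number of trees of size at most $s_-$: the new vertex adds one, its first edge
takes at least one away, and later mergers and removals add none. Other steps
have probability $O(C^{-4})$ and add $O(C)$ trees. So the trees of size at
most $s_-$ have density $O(C^{-3})$ and hold a fraction $O(C^{-2})$ of the
vertices. This proves (iv). It follows that $n/N$ and $1-L/N$ are eventually
both within a factor $O(\sqrt{\ln C})$ of $C^{-1/2}$.

\section{Summary and conclusions}

We have shown that the largest cluster of the edge overload model eventually
takes the size $C+1$ and keeps it, for every $m$ and both attachment rules.
There is thus no threshold in $m$. The reason is not that a well connected
cluster survives, since for $m\geq2$ each of its edges is lost sooner or
later. Instead, the fragments keep producing stars. A number of clusters
proportional to $N$ then share the maximal size, so the single dominant
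cluster of Ref.~\cite{H} is transient. The advantage of random attachment in
terms of $S$ is transient as well. In the long run preferential attachment has
more maximal clusters, by a factor $\exp[(1+o(1))C\ln C]$.

These results do not conflict with the data of Ref.~\cite{H}, only with their
extrapolation to large $t$. For the values $C=500$ and $m=4$ used there,
Eq.~(\ref{eq:upPA}) gives $\rho_+<10^{-73}$ for preferential attachment. The
recovery of $S$ is therefore of no help to a real network, and the size of the
typical cluster is the better measure of its function.

We have not shown that $\rho_-=\rho_+$, nor estimated $t_0$. For $m\geq2$ a
factor $\ln\ln C$ separates the two sides of Eq.~(\ref{eq:PA}). The typical
cluster size for preferential attachment also remains open.

\appendix

\section{Intrinsic communication activity}

Reference~\cite{H} also considers a capacity that grows with the network, and
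finds numerically that $S$ and $n$ scale as $N^{1/2}$ and $L$ as $N$. Here we
derive the exponent $1/2$ for the mean cluster size, and the asymptotic number
of edges, for random attachment.

\subsection{Definitions}

Let $\theta=0$, $m\geq2$ and $C=cN$, with any constant $c>0$. The mean size of
the cluster containing a random vertex is $\chi=N^{-1}\sum s^2$, where the sum
runs over the clusters at the end of a step. Let $Z_N\geq K$ be the number of
chords added up to size $N$.

\subsection{Results}

For every $\epsilon>0$, with probability tending to one,
\begin{equation}
 N^{1/2-\epsilon}\leq\overline\chi\leq\max\chi\leq N^{1/2+\epsilon},
 \label{eq:ica}
\end{equation}
where the average and the maximum are over network sizes from $N$ to $4N$. In
particular $S\leq\sqrt{N\chi}\leq N^{3/4+\epsilon}$, so there is no giant
component for any $c$ and $m$. Moreover $L/N\to1$ in probability. We do not
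prove the exponent $1/2$ for $S$ or $n$ themselves.

We first show that a large cluster needs many cycles. A stable connected graph
with $s$ vertices, $K$ independent cycles and degrees at most $\Delta$, where
$\Delta\geq2$ and $C\geq1$, satisfies
\begin{equation}
 s^2\leq C\max\{8\Delta^{\ell+1},\,36K/\ell\} \label{eq:graph}
\end{equation}
for every integer $\ell\geq1$. The proof combines two known ideas: counting
the traffic through a cut~\cite{SREE}, and comparing total load with total
distance~\cite{HK,H}.

Take a spanning tree. Select its centroid, the ends of the $K$ other edges,
and the branch points of the smallest subtree containing these vertices. At
most $4K+1$ vertices are selected. Deleting them leaves pieces of size
$b\leq s/2$, each joined to the rest by $j=1$ or $2$ edges. These edges carry
a load of at least $b(s-b)$ together, so $b\leq2jC/s$.

Contract each piece with $j=1$ into its selected neighbor, and each piece with
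$j=2$ into a node of its own. The resulting multigraph has degrees at most
$\Delta$ and at most $K+2\cdot4K=9K$ edges. Each node represents at most
$1+2\Delta C/s$ vertices. So at most $\Delta^\ell(1+2\Delta C/s)$ vertices lie
within contracted distance $\ell-1$ of a given one.

If this number is at most $s/2$, then at least $s^2/4$ pairs each use $\ell$
or more edges of the multigraph. Hence $\ell s^2/4\leq9KC$. Otherwise
$s^2<2\Delta^\ell(s+2\Delta C)$. The edges at any one vertex carry a total
load of at least $s-1$, so $s\leq2\Delta C$, and thus
$s^2<8\Delta^{\ell+1}C$. This proves Eq.~(\ref{eq:graph}).

In a step starting at size $N$, an edge hits a given vertex with conditional
probability at most $1/(N-m+1)\leq m/N$. By the Chernoff bound, no degree has
exceeded $\Delta=\ln^2N$ up to size $N$, except with a probability that decays
faster than any power of $N$. Outside that event, summing Eq.~(\ref{eq:graph})
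over the clusters gives
\begin{equation}
 \chi\leq\sqrt{8cN}\,\ln^{\ell+1}N+36cZ_N/\ell . \label{eq:chi}
\end{equation}

Let $\sigma_i$ be the size, at the start of the step, of the cluster
containing the $i$th target. Given the earlier edges, its mean is at most
$m\chi$. Before the $i$th edge, the cluster of $v$ has size at most
$1+\sigma_1+\dots+\sigma_{i-1}$, whose mean is at most $m^2\chi$. A step thus
adds at most $m^4\chi/N$ chords on average. Fix $\ell\geq144\,cm^4$. Then
Eq.~(\ref{eq:chi}) gives
\begin{equation}
 \langle Z_{N+1}\rangle\leq\Big(1+\frac1{4N}\Big)\langle Z_N\rangle
 +O\Big(\frac{\ln^{\ell+1}N}{\sqrt N}\Big),
\end{equation}
so $\langle Z_N\rangle=O(\sqrt N\ln^{\ell+1}N)$. Since $Z$ is nondecreasing,
Markov's inequality for $Z_{4N}$ and Eq.~(\ref{eq:chi}) prove the upper bound
in Eq.~(\ref{eq:ica}).

For the lower bound consider
\begin{equation}
 U=n+\frac1{2C}\sum s^2 .
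\end{equation}
Removing an overloaded bridge changes $U$ by $1-s_1s_2/C<0$. Other removals,
chords and the growth of $C$ do not increase it. A new vertex adds $1+1/(2C)$.
An edge joining two clusters adds $\xi-1$, where $\xi=s_1s_2/C$. With
probability tending to one, $U\leq N+o(N)$ at size $N$ and $Z_{4N}=o(N)$.
Since $U\geq0$ at size $4N$, the $3N$ intervening steps then have
\begin{equation}
 \sum\xi\geq(3m-4)N-o(N)\geq N .
\end{equation}
By the bounds on the $\sigma_i$, the contribution of one step to this sum has
conditional mean at most $m^4\chi^2/(cN)$. Stop the sum just before these
bounds add up to more than $N^{1-\epsilon}$. By Markov's inequality, the
stopped sum reaches $N$ with probability at most $N^{-\epsilon}$. Hence
$\sum\chi^2\geq cm^{-4}N^{2-\epsilon}$ with probability tending to one.
Dividing by $3N\max\chi$ proves the lower bound, since $\epsilon$ is
arbitrary.

Finally, fix $\delta>0$. With probability tending to one, all clusters that
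occur between sizes $\delta N$ and $N$, also during avalanches, have
$O(N^{0.76})$ vertices. The removal of a bridge then leaves two parts larger
than $N^{1/5}$. As in Sec.~\ref{sec:typical}, no step in this period increases
the number of clusters of size at most $N^{1/5}$. Thus
$n\leq\delta N+N^{4/5}$, and $L/N=1-n/N+K/N\to1$ in probability.

\end{document}
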